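\documentclass[twocolumn,10pt,amsmath,amssymb,aps,prl,floatfix]{revtex4-2}
\usepackage{hyperref}
\newcommand{\ph}{\mathrm{ph}}

\begin{document}

\title{A Light-Ring Entropy Principle for Black Hole Mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is there an entropy whose maximum singles out the remnant of a black hole merger? A recent conjecture assigns this role to the horizon entropy of the Kerr black hole with the binary's instantaneous mass $M$ and angular momentum $J$. That rule, like a later one based on the photon shell, is good to a few percent for comparable masses but breaks down for very unequal ones. We show that the principle is repaired by replacing the horizon with the light ring. The quantity $\Sigma=\sqrt3\,\pi M r_\ph/\hbar$, with $r_\ph$ the light-ring radius, obeys an exact first law whose temperature is set by the Lyapunov exponent. Up to reparametrization, it is the \emph{only} entropy that obeys both a second law for captured particles and a maximum principle among orbits that avoid capture. For aligned-spin binaries of small symmetric mass ratio $\nu$, its maximum gives the remnant with error $O(\nu^2)$ for every subextremal spin. The horizon entropy fails for all primary spins below $0.36$, and every smooth entropy that is even in $J$ fails for nonspinning binaries. At arbitrary mass ratio we bound the amount by which $\Sigma$ can exceed its final value. The bound vanishes for a concave curve $M(J)$ whose final slope is below the light-ring frequency.
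\end{abstract}

\maketitle

\emph{Introduction}---The mass and spin left behind by a black hole merger are known accurately from numerical relativity (NR). For equal masses and no spins, the remnant keeps a fraction $0.95162$ of the initial mass and has dimensionless spin $0.68646$~\cite{Scheel}. Rincon-Ramirez \emph{et al.}~\cite{RR} proposed a thermodynamic origin for such numbers. They evaluate the Kerr entropy $S(M,J)$~\cite{Bekenstein} on the binary's evolving mass and angular momentum, and conjecture that the remnant lies at its maximum. With fourth post-Newtonian (4PN) input, this reproduces the final spin to $5.6\%$ for nonspinning binaries with mass ratio $q\le16$. With NR input, the maximum comes slightly too early in every simulation they examined. The conjecture is compatible with the event GW250114~\cite{Jiang}.

Giataganas \emph{et al.}~\cite{Giat} proposed to maximize instead a Lyapunov exponent averaged over the photon shell, and found agreement to a few percent for $q\lesssim20$. They also noticed that both rules give a final spin scaling as $q^{-3/4}$ at large $q$, whereas the true scaling is $q^{-1}$. Older estimates based on the innermost stable circular orbit (ISCO)~\cite{HB,BKL} have the right scaling, but they take the ISCO as an input. This leaves open whether any entropy selects the remnant at large $q$, and if so, which one.

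In this work we determine that entropy. The ingredients have a history. The light ring governs the eikonal ringdown~\cite{FM,Cardoso}, and temperatures have been associated with it in Refs.~\cite{Hadar,Chaos}. Our second law is modeled on Christodoulou's argument for the irreducible mass~\cite{Chr}, and the invariant $Mr_\ph$ is the null counterpart of Bardeen's invariant $Mr_\mathrm{ISCO}$ for disk accretion~\cite{Bardeen}. To our knowledge, the first law for $\Sigma$ and the three theorems below are new.

We set $G=c=k_B=1$ and consider spins along the orbital axis. Both $J$ and $\chi=J/M^2=a/M$ are \emph{signed}, and positive in the sense of the orbit. We write $M_\mathrm{tot}=M_1+M_2$, $\nu=M_1M_2/M_\mathrm{tot}^2$, and $\chi_1$ for the spin of the heavier body. The subscripts $f$, $*$, and $I$ refer to the remnant, to the maximum of an entropy, and to the ISCO. Entropies are evaluated only where $|\chi|<1$.

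\emph{Light ring and Kerr entropy}---The horizon entropy is $S=2\pi Mr_+/\hbar$, with $r_+=M(1+\sqrt{1-\chi^2})$. It obeys $dM=T_H\,dS+\Omega_H\,dJ$, where $\Omega_H=\chi/2r_+$. We now construct its analogue for the equatorial circular photon orbit that turns in the sense of the binary.

Write the Boyer--Lindquist radius of this orbit as $r_\ph=My^2$. The standard relations~\cite{BPT} become
\begin{equation}
\chi=\frac{y(3-y^2)}{2},\qquad \Omega_\ph=\frac{2}{My(y^2+3)} .
\label{eq:ring}
\end{equation}
As $\chi$ runs from $1$ to $-1$, $y$ runs from $1$ to $2$, so $\Omega_\ph>1/(7M)$. On the ring, $\Delta\equiv r^2-2Mr+a^2=M^2y^2(y^2-1)^2/4$. The Lyapunov exponent with respect to asymptotic time~\cite{Cardoso,Giat} is therefore
\begin{equation}
\lambda=\frac{\sqrt{3\Delta}\;\Omega_\ph}{r_\ph}=\frac{\sqrt3\,(y^2-1)}{My^2(y^2+3)} .
\label{eq:lyap}
\end{equation}

Let $\sigma=Mr_\ph=M^2y^2$. The first of Eqs.~\eqref{eq:ring} reads
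\begin{equation}
J=G(M,\sigma)\equiv\frac{3M\sqrt\sigma}{2}-\frac{\sigma^{3/2}}{2M},
\label{eq:G}
\end{equation}
and differentiation gives
\begin{align}
\partial_MG&=\frac{My(y^2+3)}{2}=\frac1{\Omega_\ph},\nonumber\\
\partial_\sigma G&=-\frac{3(\sigma-M^2)}{4M\sqrt\sigma}=-\frac{\sqrt3\,\lambda}{2\Omega_\ph}.
\label{eq:dG}
\end{align}
Hence $dM-\Omega_\ph\,dJ=(\sqrt3/2)\lambda\,d\sigma$. Defining
\begin{equation}
\Sigma=\frac{\sqrt3\,\pi Mr_\ph}{\hbar},\qquad T_\ph=\frac{\hbar\lambda}{2\pi},
\end{equation}
we obtain the exact first law
\begin{equation}
dM=T_\ph\,d\Sigma+\Omega_\ph\,dJ .
\label{eq:first}
\end{equation}
The temperature $T_\ph$ is the one assigned to the ring on other grounds in Ref.~\cite{Chaos}. We use the word entropy for $\Sigma$ because of its classical laws, and make no claim about microstates.

There is also a second law. Consider the Killing field $k=\partial_t+\Omega_\ph\partial_\phi$, and set $s=\sin\theta$, $\rho^2=r^2+a^2\cos^2\theta$, and $c_0=a\Omega_\ph=(3-y^2)/(3+y^2)$, so that $|c_0|<1$. The Kerr metric gives
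\begin{equation}
\rho^2k\cdot k=-\Delta(1-c_0s^2)^2+s^2\big[(r^2+a^2)\Omega_\ph-a\big]^2 .
\end{equation}
At $r=r_\ph$ this vanishes for $s=1$, so the squared bracket equals $\Delta(1-c_0)^2$. On the whole sphere $r=r_\ph$ we then have
\begin{equation}
\rho^2k\cdot k=-\Delta\,(1-s^2)(1-c_0^2s^2)\le0 .
\end{equation}
Thus $k$ is causal there, and it is future directed because $k^t=1$.

Now let the hole capture a freely falling test particle, massive or massless, that starts outside $r_\ph$ with any inclination. Let $E$ and $L$ be its energy and axial angular momentum. The constant of motion $E-\Omega_\ph L=-p\cdot k$ can be evaluated where the particle crosses $r_\ph$, so
\begin{equation}
\delta\Sigma=\frac{E-\Omega_\ph L}{T_\ph}\ge0 .
\label{eq:second}
\end{equation}
For $L>0$ this is stronger than the condition $E\ge\Omega_HL$ of the area theorem. It is a law for particles, and need not hold for long waves.

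\emph{Maximum Entropy Theorem for Black Hole Mergers}---Two things must be specified before a maximum principle can be tested: (i) which functions qualify as an entropy, and (ii) the history along which the entropy is maximized.

For (i), we call a \emph{candidate} any $C^1$ function $\Phi(M,J)$ on $|J|<M^2$ with $\partial_M\Phi>0$. Its level curves have slope
\begin{equation}
\Omega_\Phi=-\partial_J\Phi/\partial_M\Phi ,
\end{equation}
which is $\Omega_H$ for $S$ and $\Omega_\ph$ for $\Sigma$. Adding a test particle changes $\Phi$ by $\delta\Phi=\partial_M\Phi\,(E-\Omega_\Phi L)$. We ask for two properties, for every Kerr black hole:
\begin{itemize}
\item[(A)] \emph{Second law.} $\delta\Phi\ge0$ for every particle captured from infinity.
\item[(B)] \emph{Maximum principle.} Among equatorial orbits with $L>0$ and fixed rest mass $\mu>0$ that stay outside the horizon for all time, $\delta\Phi$ is largest on the ISCO.
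\end{itemize}
The orbits in (B) may be circular, eccentric, or unbound, and stable or unstable. Property (B) says that, of all these unmerged states, the one of greatest entropy carries the charges that a quasi-circular inspiral delivers to the remnant at first order in $\mu$. Property (A) excludes functions that merely happen to be monotonic during an inspiral. Together they leave no freedom.

\begin{quote}
\textbf{Theorem 1.} \emph{A candidate satisfies (A) and (B) if and only if it is an increasing function of $\Sigma$.}
\end{quote}

Property (A) for $\Sigma$ is Eq.~\eqref{eq:second}. Conversely, equatorial photons from infinity with $0<L/E<1/\Omega_\ph$ are captured~\cite{Chandra}. Letting $L/E\to1/\Omega_\ph$ shows that (A) requires $\Omega_\Phi\le\Omega_\ph$.

We next show that (B) is equivalent to $\Omega_\Phi\ge\Omega_\ph$. Set $M=1$ and measure $E$ and $L$ per unit rest mass. Circular geodesics with $L>0$ exist for $r>r_\ph$ and have the following properties~\cite{BPT}. Their frequency $\Omega=(r^{3/2}+\chi)^{-1}$ is less than $\Omega_\ph$, and $dE=\Omega\,dL$. The derivative $L'(r)$ is negative for $r<r_I$ and positive for $r>r_I$. As $r\to r_\ph$, $E\to\infty$ and $L/E\to1/\Omega_\ph$.

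If $\Omega_\Phi<\Omega_\ph$, the last property makes $E-\Omega_\Phi L$ unbounded above, and (B) fails. If $\Omega_\Phi\ge\Omega_\ph$, then
\begin{equation}
\frac{d}{dr}(E-\Omega_\Phi L)=(\Omega-\Omega_\Phi)\,L'(r)
\end{equation}
is positive inside the ISCO and negative outside it. The ISCO is then the unique maximum among circular orbits.

A noncircular orbit moves in the region $E\ge V(r)$, where
\begin{equation}
V(r)=-\frac{g_{t\phi}}{g_{\phi\phi}}L+\sqrt{\frac{\Delta}{g_{\phi\phi}}\Big(1+\frac{L^2}{g_{\phi\phi}}\Big)}\,.
\end{equation}
Note that $V'\to+\infty$ as $r\to r_+$. If the orbit never meets the horizon, the infimum $r_p$ of its radius exceeds $r_+$, with $V(r_p)=E$ and $V'(r_p)\le0$. The maximum of $V$ on $[r_+,r_p]$ is therefore attained at a critical point. This point is a circular orbit with the same $L$ and energy at least $E$. So noncircular orbits cannot exceed the ISCO value, and (B) holds.

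Properties (A) and (B) are thus equivalent to $\Omega_\Phi=\Omega_\ph$. In the global coordinates $(\sigma,y)\in(0,\infty)\times(1,2)$ this says $\partial_y\Phi=0$, which proves Theorem~1. If $\Phi$ is also required to scale like an area, it is a constant multiple of $\Sigma$.

For (ii) we follow Ref.~\cite{RR}, fixing a Bondi frame and ignoring recoil. A \emph{history} is the curve $(M(u),J(u))$ of Bondi charges as a function of retarded time $u$. It starts at large separation and tends to $(M_f,J_f)$. With fluxes $\mathcal F_E=-\dot M\ge0$ and $\mathcal F_J=-\dot J$,
\begin{equation}
\frac{d\Phi}{du}=\partial_M\Phi\,\big(\Omega_\Phi\mathcal F_J-\mathcal F_E\big).
\label{eq:rate}
\end{equation}
When $\mathcal F_J>0$, a candidate grows exactly as long as $\mathcal F_E/\mathcal F_J<\Omega_\Phi$. A binary can orbit faster than the horizon of its Kerr counterpart rotates, but no circular geodesic outruns the light ring. This is the origin of the difference between $S$ and $\Sigma$.

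\emph{Results for small mass ratios}---Set $M_\mathrm{tot}=1$, and let $\nu\to0$ at fixed $\chi_1\in(-1,1)$ for a quasi-circular binary. We use the standard description of this limit in black hole perturbation theory~\cite{OT,BD,CK,Tar}:
\begin{itemize}
\item[(a)] During the inspiral, $\mathcal F_J>0$ and $\mathcal F_E/\mathcal F_J=\Omega(r)[1+o(1)]$. On bounded ranges of $r$, $(M,J)=(1,\chi_1)+O(\nu)$, and $dJ=\nu\,\eta(r)\,dL$ to leading order. The factor $\eta>0$ accounts for horizon absorption and tends to $1$ at large $r$.
\item[(b)] The transition across the ISCO radiates $O(\nu^{9/5})$. In a small enough fixed neighborhood of the ISCO, $\mathcal F_J>0$ and $\mathcal F_E/\mathcal F_J$ is as close to $\Omega_I$ as desired.
\item[(c)] After the small body leaves this neighborhood, $M$ and $J$ change by $O(\nu^2)$.
\end{itemize}
We also use the fact that $\Omega_I>\Omega_H$ for $\chi<\chi_c\simeq0.3594$, while $\Omega_I<\Omega_H$ for $\chi_c<\chi<1$~\cite{Li}. Within this framework we have the following result.

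\begin{quote}
\textbf{Theorem 2.} \emph{(1) For every $\chi_1$, the maximum of $\Sigma$ along the history satisfies $(M_*,J_*)=(M_f,J_f)+O(\nu^2)$.}

\emph{(2) The same is true of $S$ if $\chi_1>\chi_c$. If $0<\chi_1<\chi_c$, the maximum of $S$ misses $J_f$ at order $\nu$. If $\chi_1<0$, it gives $\chi_*\to0$, although $\chi_f\to\chi_1$.}

\emph{(3) If $\chi_1=0$, every candidate that is even in $J$ gives $J_*/J_f\to\infty$.}
\end{quote}

To prove (1), choose $R$ with $\Omega(R)<1/8$. For $r>R$ we have $\Omega_\ph>1/(7M)\ge1/7$, so $\Sigma$ increases by Eq.~\eqref{eq:rate}. From $r=R$ until the body leaves the neighborhood in (b), the ratio $\mathcal F_E/\mathcal F_J$ exceeds $\Omega_I$ by an arbitrarily small amount at most. Over the same interval, $\Omega_\ph(M,J)=\Omega_\ph(1,\chi_1)+O(\nu)$, and $\Omega_\ph(1,\chi_1)>\Omega_I$. So $\Sigma$ increases here too. Its maximum lies in the final stage, and (c) gives the claim.

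For the other parts, integrate Eq.~\eqref{eq:rate} using (a)--(c). On bounded ranges of $r\ge r_I$,
\begin{equation}
\Phi-\Phi_f=\nu\,\partial_M\Phi\int_{r_I}^{r}(\Omega-\Omega_\Phi)\,\eta L'\,dr+o(\nu),
\label{eq:master}
\end{equation}
with $\partial_M\Phi$ and $\Omega_\Phi$ evaluated at $(1,\chi_1)$. After the ISCO is reached, $\Phi-\Phi_f=o(\nu)$.

Suppose $\chi_1>0$. The whole history has $M\le1$ and $J\ge\chi_1-O(\nu)$, so $\Omega_H(M,J)\ge\Omega_H(1,\chi_1)-O(\nu)$. For $\chi_1>\chi_c$ this exceeds $\Omega_I$, and the proof of (1) applies to $S$.

For $0<\chi_1<\chi_c$, there is a corotation radius $r_\mathrm{co}>r_I$ at which $\Omega=\Omega_H(1,\chi_1)$; the thermodynamics of such orbits is studied in Ref.~\cite{GLT}. The same bound shows that $S$ increases at all larger radii, and the integral in Eq.~\eqref{eq:master} has a strict maximum at $r_\mathrm{co}$. Hence
\begin{equation}
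J_*-J_f=\nu\int_{r_I}^{r_\mathrm{co}}\eta L'\,dr+o(\nu).
\end{equation}
The error is of the same order as the entire angular momentum that the small body adds to the hole.

For $\chi_1<0$, the angular momentum is positive at large separation and negative at the end. At the moment when $J=0$, we have $S=4\pi M^2/\hbar\ge4\pi M_f^2/\hbar$. Therefore
\begin{equation}
\frac{S_*}{S_f}\ge\frac{2}{1+\sqrt{1-\chi_f^2}}\,.
\label{eq:flip}
\end{equation}
Since $M_*\le1$ and $M_f=1-O(\nu)$, the same comparison gives $1+\sqrt{1-\chi_*^2}\ge2-O(\nu)$. Thus $\chi_*^2=O(\nu)$, which completes (2). Inequality~\eqref{eq:flip} uses only continuity and the Bondi mass loss. It therefore refutes the horizon principle in full general relativity, at any mass ratio, for every aligned-spin merger that reverses the sign of $J$.

For (3), evenness implies $\Omega_\Phi(1,0)=0$, so the integrand in Eq.~\eqref{eq:master} is positive for all $r>r_I$. For any fixed $R$ and small enough $\nu$, the value of $\Phi$ at $r=R+1$ then exceeds every value taken after the orbit passes $R$. Hence $J_*\ge J|_{r=R}$. Now $J_f=O(\nu)$, while the limit of $J|_{r=R}/\nu$ grows like $\sqrt R$. As $R$ is arbitrary, $J_*/J_f\to\infty$.

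Part (3) shows that the wrong scaling noticed in Ref.~\cite{Giat} cannot be cured by another smooth function that ignores the sense of rotation, such as a different symmetric average over the photon shell. A successful entropy must distinguish the two senses even at $J=0$, as $\Sigma$ does.

\emph{PN expansion and light-ring entropy}---Like the conjecture of Ref.~\cite{RR}, the principle can be applied to the conservative PN relation $M(j)$, where $J=\nu j$~\cite{DJS}. For nonspinning binaries, at leading order in $\nu$, the procedure converges as the PN order is raised.

Circular Schwarzschild orbits satisfy $j^{-2}=r^{-1}(1-3/r)$ and $\Omega=r^{-3/2}$. Lagrange inversion gives the $n$PN slope $dM/dJ$ as
\begin{equation}
\Omega_n(j)=\sum_{k=0}^{n}\frac{3^{k+1}}{4k+3}\binom{2k+\frac32}{k}\frac1{j^{2k+3}} .
\end{equation}
All terms are positive. The full series sums to $6^{-3/2}$ at the branch point $j=2\sqrt3$, and diverges for smaller $j$.

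To first order in $\nu$, $\Sigma$ peaks at the unique root $j_n$ of $\Omega_n(j)=3^{-3/2}$. These roots increase with $n$, and lie below $2\sqrt3$ because $6^{-3/2}<3^{-3/2}$. Any $j<2\sqrt3$ is eventually passed, since $\Omega_n(j)\to\infty$. Hence
\begin{equation}
\lim_{n\to\infty}j_n=2\sqrt3 ,
\end{equation}
the known test-mass value for the remnant when absorption is neglected. For $S$, the corresponding equation is $\Omega_n(j)=0$, which has no finite root at any order.

At $\nu=1/4$, the 4PN slope is $0.281$ at $j=2.50$ and $0.289$ at $j=2.49$, while $\Omega_\ph\simeq0.288$ at both points. The light-ring rule thus gives $(M_*,J_*)\simeq(0.958,0.623)$, compared with $(0.952,0.622)$ from NR~\cite{Scheel}. The horizon rule gives $(0.966,0.652)$~\cite{RR}, and the photon-shell rule gives $J_*=0.637$~\cite{Giat}.

This gain should not be overinterpreted, because the truncation error is uncontrolled so deep in the strong field. In the test-mass limit $j_4\simeq2.7$ is still far from $2\sqrt3$. At $q=4$ the 4PN light-ring value of $J_*$ is about $9\%$ low, which is worse than Refs.~\cite{RR,Giat}. The principle locates the remnant on a given curve $M(J)$, but cannot correct errors in that curve.

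\emph{Results for arbitrary mass ratios}---We therefore return to the exact history. Let $M_0$ be its initial mass, and let $\sigma_f$ and $\Omega_f$ be the values of $\sigma$ and $\Omega_\ph$ for the remnant. Define
\begin{equation}
\varepsilon=\sup_u\big[M(u)-M_f-\Omega_f\,(J(u)-J_f)\big]\ge0 .
\end{equation}
This measures the excess of the energy still to be radiated over $\Omega_f$ times the angular momentum still to be radiated. We assume $M_0^2<\sigma_f$, a mild condition: for $\chi_f\le0.9$ it allows up to $19\%$ of the mass to be radiated.

\begin{quote}
\textbf{Theorem 3.} \emph{Along any history with $M_0^2<\sigma_f$,}
\begin{equation}
\Sigma(u)-\Sigma_f\le\frac{4\pi M_0\sqrt{\sigma_f}\;\varepsilon}{\sqrt3\,\hbar\,\Omega_f\,(\sigma_f-M_0^2)} .
\label{eq:bound}
\end{equation}
\emph{If $\varepsilon=0$, the remnant has strictly larger $\Sigma$ than every earlier state with $M>M_f$.}
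\end{quote}

The function $G$ in Eq.~\eqref{eq:G} is strictly concave in each variable, since $\partial_M^2G=-\sigma^{3/2}/M^3$ and $\partial_\sigma^2G=-3(M^2+\sigma)/(8M\sigma^{3/2})$. At any point of the history we thus have
\begin{align}
G(M,\sigma_f)&\le J_f+\frac{M-M_f}{\Omega_f}\le J+\frac{\varepsilon}{\Omega_f},\nonumber\\
J&\le G(M,\sigma_f)+\partial_\sigma G(M,\sigma_f)\,(\sigma-\sigma_f).
\end{align}
Adding the two lines gives $-\partial_\sigma G(M,\sigma_f)\,(\sigma-\sigma_f)\le\varepsilon/\Omega_f$. By Eq.~\eqref{eq:dG} and $M\le M_0$,
\begin{equation}
-\partial_\sigma G(M,\sigma_f)\ge\frac{3(\sigma_f-M_0^2)}{4M_0\sqrt{\sigma_f}}>0 ,
\end{equation}
and Eq.~\eqref{eq:bound} follows. The first concavity inequality is strict when $M>M_f$, which gives the last claim.

\begin{table}[b]
\centering
\begin{tabular}{c|c|c|c|c}
$\chi_f$ & $M_f\omega$ & $M_f\Omega_H$ & $M_f\Omega_\infty$ & $M_f\Omega_\ph$\\
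\hline
0   & $0.3737-0.0890i$ & 0     & 0.197 & 0.192\\
0.2 & $0.4021-0.0883i$ & 0.051 & 0.211 & 0.209\\
0.4 & $0.4398-0.0869i$ & 0.104 & 0.228 & 0.231\\
0.6 & $0.4940-0.0838i$ & 0.167 & 0.254 & 0.261\\
0.7 & $0.5326-0.0808i$ & 0.204 & 0.272 & 0.281\\
0.9 & $0.6716-0.0649i$ & 0.313 & 0.339 & 0.352
\end{tabular}
\caption{The final slope $\Omega_\infty$ of the curve $M(J)$, from Eq.~\eqref{eq:qnm} and the published fundamental $\ell=m=2$ frequencies $\omega$~\cite{BCW}. An entropy is stationary at the remnant only if its level curve has this slope. The light ring matches it to within $4\%$ in every row. The horizon value is always too small, and vanishes at zero spin.}
\label{tab:slopes}
\end{table}

Suppose now that $\mathcal F_J>0$ and that $M(J)$ is concave, meaning that $\mathcal F_E/\mathcal F_J$ rises with time to a limit $\Omega_\infty$. Then $M-M_f\le\Omega_\infty(J-J_f)$, so $\varepsilon=0$ whenever $\Omega_\infty\le\Omega_f$. Otherwise $\varepsilon\le(1-\Omega_f/\Omega_\infty)E_\mathrm{late}$, where $E_\mathrm{late}$ is the energy emitted after the ratio passes $\Omega_f$. On the other hand, if $\Omega_\infty>\Omega_H(M_f,J_f)$, Eq.~\eqref{eq:rate} shows that $S$ decreases at late times. The remnant is then not even a local maximum of the horizon entropy.

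The ringdown fixes $\Omega_\infty$. A strain multipole $h$ with azimuthal number $m$ carries fluxes proportional to $|\dot h|^2$ and $m\,\mathrm{Im}(h\dot h^*)$, with the same constant~\cite{DNPR}. For a ringdown dominated by one mode $h\propto e^{-i\omega u}$,
\begin{equation}
\Omega_\infty=\frac{|\omega|^2}{m\,\mathrm{Re}\,\omega}.
\label{eq:qnm}
\end{equation}
Table~\ref{tab:slopes} shows that $\Omega_\infty>\Omega_H$ in every row. This accounts for the early maximum of $S$ found in the simulations analyzed in Ref.~\cite{RR}. For the entries with $\chi_f\ge0.4$ we also have $\Omega_\infty<\Omega_\ph$, so a concave history attains its maximum of $\Sigma$ exactly at the remnant. For the lower spins, $\varepsilon<0.03\,E_\mathrm{late}$.

For the equal-mass nonspinning binary, Ref.~\cite{RR} reports that the NR curve is concave up to the final state. Here $\sigma_f\simeq1.85>M_0^2$, and $\chi_f$ lies between the rows $0.6$ and $0.7$. Given that concavity and the dominance of the fundamental mode, Theorem~3 places the maximum of $\Sigma$ at the remnant itself. We have not derived these two inputs from the Einstein equations, nor reanalyzed the simulations. Subdominant modes and tails can violate them, and their effect is then bounded by Eq.~\eqref{eq:bound}. Precessing binaries lie outside our analysis.

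The horizon entropy therefore does not select the remnant in general, but a maximum entropy principle survives. The second law and the maximum principle together force the entropy to be that of the light ring. This entropy gives the remnant for all aligned spins at small mass ratio, where the earlier rules break down, and its overshoot at any mass ratio is controlled by a single quantity that can be read off the waveform.

\end{document}
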